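\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\KL}{\mathrm{KL}}

\title{Le Cam equivalence of the exact and Whittle experiments for Gaussian noises with long memory under high frequency observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Whittle approximation is asymptotically exact in Le Cam's sense for nonparametric classes of spectral densities which may have a pole or a zero at the origin, have arbitrary scale, and change with the sample size $N$. A stationary Gaussian sample is asymptotically equivalent to independent exponential periodogram ordinates, and to its log spectral density observed in Gaussian white noise. There are two main conditions. The log spectral density is H\"older continuous of order greater than $1/2$ in the log frequency, and its values at frequencies of order $1/N$ can be estimated consistently. The exponent $1/2$ is sharp, and for log-convex classes the second condition is also necessary. The result covers fractional noises under high frequency observations, with or without measurement errors. It reduces local asymptotic normality to the computation of an $L^2$ distance.
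\end{abstract}

\section{Introduction}

Gaussian noises with a power law spectrum are used to model river flows, turbulence, particle tracks and volatility. Their exact likelihood involves the inverse of a large Toeplitz matrix. Since Whittle (1953), it has been common to work instead with a simpler model in which the periodogram ordinates are independent exponential variables. This paper asks whether the two models carry the same statistical information.

We first recall what is known for parametric families. With long memory and a fixed sampling interval, the Whittle estimator is asymptotically normal and efficient (Fox and Taqqu 1986, Dahlhaus 1989). Under high frequency observations with step $\delta$, a self-similar noise has spectral density $\sigma^2\delta^{2H}f_H$, and the usual normalization gives a singular Fisher information (Kawai 2013). Brouste and Fukasawa (2018) obtained local asymptotic normality (LAN) with non-diagonal rate matrices, and Fukasawa and Takabatake (2019) showed that a Whittle estimator attains the resulting bound. LAN has since been proved for noisy fractional Brownian motion (Szymanski and Takabatake 2023), for mixed fractional Brownian motion (Cai and Shang 2026), and for general classes of stationary Gaussian arrays (Chong and Mies 2025). These theorems describe shrinking neighborhoods of a finite dimensional parameter.

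A much stronger statement is known for short memory. Consider three experiments with unknown spectral density $f$:
\begin{align*}
\cE_N:&\quad X_1,\dots,X_N\ \text{ centered, stationary and Gaussian with spectral density } f,\\
\cW_N:&\quad I_j\ \text{ independent and exponential with mean } f(2\pi j/N),\quad 1\le j\le N/2,\\
\cZ_N:&\quad dZ(\lambda)=\log f(\lambda)\,d\lambda+\sqrt{2\pi/N}\,dB(\lambda),\quad 0<\lambda\le\pi,
\end{align*}
where $B$ is a Brownian motion. Golubev, Nussbaum and Zhou (2010) proved that $\cE_N$, a version of $\cW_N$, and $\cZ_N$ are asymptotically equivalent in Le Cam's sense. They assume that $f$ ranges over a fixed class of smooth functions bounded away from zero and infinity. Equivalence means that every decision problem with bounded loss has asymptotically the same risks in the three experiments. Butucea, Meister and Rohde (2025) treat locally stationary processes. Rei\ss\ (2011) and Schmidt-Hieber (2014) give equivalence theorems for noisy prices and for regression under a fractional noise of known index. To our knowledge, no such theorem is available for a nonparametric spectral density with a pole or zero of unknown order.

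Long memory raises two obstacles. The periodogram at the first Fourier frequencies remains biased and correlated in the limit (Hurvich and Beltrao 1993, Robinson 1995), so it does not itself follow the law of $\cW_N$. Moreover, two halves of the sample remain dependent, which obstructs the sample splitting normally used to pass from local to global equivalence.

Our main result, Theorem \ref{main}, is that the three experiments are nevertheless equivalent. The class of spectral densities is nonparametric, may depend on $N$, and may contain poles and zeros of unknown order. Besides smoothness and a uniform integrability bound, we require only that $\log f(x/N)$ be consistently estimable for each fixed $x$. Theorem \ref{iff} shows that for log-convex classes this requirement is necessary and sufficient, and gives it an analytic form. The smoothness threshold is also sharp.

The proof rests on two devices. First, we compare Toeplitz and diagonal matrices one dyadic band of frequencies at a time, by weighted rational approximation. This avoids any asymptotic formula for the inverse of a Toeplitz matrix. The underlying link between rational symbols and operators of finite rank is classical (see Peller 2003). Second, we perturb a preliminary estimator at random until it is almost independent of the data. This replaces the sample splitting of Nussbaum (1996), and is a relative of Le Cam's discretization of preliminary estimators. The passage from $\cW_N$ to $\cZ_N$ adapts ideas of Brown and Low (1996), Grama and Nussbaum (1998) and Brown, Carter, Low and Zhang (2004).

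Section \ref{Model} states the assumptions and Section \ref{Examples} gives examples. Section \ref{Main} contains the theorems and their proofs. Appendix \ref{Lemmas} proves the lemmas, and Appendix \ref{LAN} derives a criterion for LAN.

\section{Model Assumption}\label{Model}

Spectral densities are even and are described on $(0,\pi]$. In $\cE_N$ we observe $X\sim\cN(0,T(f))$, where
\[
T(f)=\Big(\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(s-t)\lambda}f(\lambda)\,d\lambda\Big)_{s,t=1}^N .
\]
In all three experiments $f$ ranges over a class $\cF_N$. This class may depend on $N$ in any way, for instance through a sampling interval.

\begin{assump}\label{A}
There are $\alpha\in(1/2,1]$ and $L\ge1$, independent of $N$, such that every $f\in\cF_N$ is positive on $(0,\pi]$ and satisfies:
\begin{itemize}
\item[(A.1)] $|\log f(\lambda)-\log f(\mu)|\le L|\log(\lambda/\mu)|^\alpha$ whenever $1/2\le\lambda/\mu\le2$;
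\item[(A.2)] $f(x/N)\le Lx^{1/L-1}f(1/N)$ for $0<x\le1$.
\end{itemize}
\end{assump}

\begin{assump}\label{B}
In at least one of $\cE_N,\cW_N,\cZ_N$, there is for every $x>0$ a sequence of possibly randomized estimators of $\log f(x/N)$ whose error tends to zero in probability, uniformly over $f\in\cF_N$.
\end{assump}

\begin{rem}
Assumption \ref{A} does not restrict the scale of $f$. It is preserved under sums and geometric means of spectral densities. Iterating (A.1) gives
\begin{equation}\label{potter}
f(\lambda)/f(\mu)\le C\max(\lambda/\mu,\mu/\lambda)^{\beta},\qquad \lambda,\mu\in(0,\pi],
\end{equation}
where $C$ and the positive integer $\beta$ depend only on $L$.
\end{rem}

\begin{rem}
By Lemma \ref{rv}, Assumption \ref{B} holds when $f$ is close to a power law at the lowest frequencies, in the sense that
\begin{equation}\label{RV}
\sup_{f\in\cF_N}\ \inf_{c,\gamma\in\R}\ \sup_{1/R\le x\le R}|\log f(x/N)-c-\gamma\log x|\to0\quad\text{for every }R>1 .
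\end{equation}
\end{rem}

\section{Examples}\label{Examples}

\subsection{Self-Similar Noises with Unknown Short Memory}\label{ex1}
Let $\cF_N$ consist of all functions
\begin{equation}\label{power}
f(\lambda)=c\,\lambda^{\gamma}e^{\varphi(\lambda)},
\end{equation}
where $c>0$ is arbitrary, $\gamma$ lies in a compact subset of $(-1,\infty)$, and $\varphi$ lies in a H\"older ball of order $\alpha>1/2$ on $[0,\pi]$. Assumption \ref{A} and (\ref{RV}) are immediate. The increments of $\sigma B^H$, with $B^H$ a fractional Brownian motion, have spectral density $\sigma^2\delta^{2H}f_H$, where
\[
f_H(\lambda)=4\,\Gamma(2H+1)\sin(\pi H)\sin^2(\lambda/2)\sum_{j\in\mathbb Z}|\lambda+2\pi j|^{-1-2H}.
\]
This has the form (\ref{power}) for $H$ in a compact subset of $(0,1)$, with no restriction on $\sigma$ or $\delta$. The same holds for the fractional Langevin example of Fukasawa and Takabatake (2019).

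\subsection{Measurement Errors and Mixed Fractional Models}
A sum of two densities of the form (\ref{power}) satisfies Assumption \ref{A}. It satisfies (\ref{RV}) if the ratio of the two summands at $1/N$ tends to zero uniformly. For instance, if $\sigma B^H$ is observed with independent $\cN(0,\tau^2)$ errors, the increments have density $\sigma^2\delta^{2H}f_H+4\tau^2\sin^2(\lambda/2)$. Then (\ref{RV}) holds when $\tau^2\sigma^{-2}N^{-1}(N\delta)^{-2H}\to0$ uniformly.

Assumption \ref{B} can hold without (\ref{RV}). Consider the sum of $\sigma B^H$ and an independent Brownian motion, with $\delta=1/N$ and $(H,\sigma)$ in a compact subset of $(0,1)\times(0,\infty)$. For the increments,
\[
Nf(x/N)\to\sigma^2\Gamma(2H+1)\sin(\pi H)\,x^{1-2H}+1
\]
uniformly in the parameter. So Assumption \ref{B} holds whenever $(H,\sigma)$ is uniformly consistently estimable.

\subsection{Roots Near Unity}
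The autoregressive densities $c|1-\rho e^{i\lambda}|^{-2}$, with $c>0$ and $0\le\rho\le1-a_N$, satisfy $|\lambda\,\partial_\lambda\log f|\le2$. If $Na_N\to\infty$, they satisfy Assumption \ref{A} and (\ref{RV}) with $\gamma=0$.

\section{Construction of Asymptotically Equivalent Experiments}\label{Main}

\subsection{Notation}
For probability measures, $\|P-Q\|=\sup_A|P(A)-Q(A)|$ and $\KL(P,Q)=\int\log(dP/dQ)\,dP$. The deficiency of an experiment $(P_f)$ with respect to $(Q_f)$ is $\inf_M\sup_f\|MP_f-Q_f\|$, the infimum being over Markov kernels. Le Cam's distance $\Delta$ is the larger of the two deficiencies (Le Cam and Yang 2000). We put
\[
n=\lfloor N/2\rfloor,\qquad \lambda_j=\frac{2\pi j}N,\qquad d_N(f,f')^2=\frac N{2\pi}\int_0^\pi(\log f-\log f')^2\,d\lambda .
\]

Constants $C$ depend only on $\alpha$ and $L$. The proofs use a large integer $K$, which is fixed before $N\to\infty$. Positive constants $c_K,C_K$ may also depend on $K$. We write $\eta_K$ for any quantity that depends only on $(K,\alpha,L)$ and tends to zero as $K\to\infty$. Terms $o(1)$ tend to zero as $N\to\infty$, uniformly in the spectral densities involved.

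An even function $u$ acts on real $\ell^2(\mathbb Z)$ by multiplying the Fourier transform $\hat v(\lambda)=\sum_tv_te^{it\lambda}$. Let $V\cong\R^N$ be the space of sequences supported in $[1,N]$, and let $\Pi$ be the orthogonal projection on $V$. Thus $T(u)=\Pi u\Pi$. For a continuous even $g>0$, let
\[
\Pi_g=\sqrt g\;T(g)^{-1}\,\Pi\sqrt g
\]
be the orthogonal projection on $\sqrt g\,V$. If $u$ is merely integrable, $\Pi_gu\Pi_g$ is defined through its quadratic form on this finite dimensional space.

Let $S=(\sqrt{2/(N+1)}\sin\frac{\pi st}{N+1})_{s,t=1}^N$, which is symmetric and orthogonal. Put
\[
D(u)=S\,\mathrm{diag}\big(u(\lambda_1),u(\lambda_1),\dots,u(\lambda_n),u(\lambda_n)\big)\,S ,
\]
with an additional diagonal entry $0$ when $N$ is odd. We extend $D(u)$ by zero on $V^\perp$. Finally, $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

\subsection{The lowest frequencies are estimable}

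\begin{thm}\label{main}
Under Assumptions \ref{A} and \ref{B},
\[
\Delta(\cE_N,\cW_N)\to0\qquad\text{and}\qquad\Delta(\cW_N,\cZ_N)\to0 .
\]
\end{thm}

The kernels use a preliminary approximation of $f$, which we call a pilot. Write $t=\log_2(N\lambda)$, and call $\{k\le t<k+1\}$ the $k$th band. Put $m_k=\lceil2^{\max(k,K)/10}\rceil$. The nodes of the $k$th band are those points $t=k+i/m_k$, $0\le i<m_k$, for which $\lambda\le\pi$.

A \emph{fine pilot} is a function $g>0$ such that $\log g$ is linear in $t$ between consecutive nodes of the bands $k\ge-K$, and constant beyond the first and last of these nodes. A \emph{crude pilot} is defined in the same way, using only the bands $k\ge K$. A pilot is \emph{admissible for $f$} if $|\log g-\log f|\le1/m_k$ at each node of each band $k$ in use.

For an admissible pilot, $\log g$ is the sum of the linear interpolant of $\log f$ and a function with slope at most $2$ in $t$. Hence $g$ satisfies (A.1) and (\ref{potter}), with constants depending only on $L$. We enlarge $\beta$ accordingly. Moreover,
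\begin{equation}\label{acc}
|\log f-\log g|\le C\,2^{-\alpha\max(k,K)/10}\quad\text{on each band $k$ in use.}
\end{equation}

\begin{prop}\label{local}
Suppose Assumption \ref{A}, and let $K$ be large. Let $((P_f),(Q_f))$ be one of the pairs $(\cE_N,\cW_N)$, $(\cW_N,\cE_N)$, $(\cW_N,\cZ_N)$, $(\cZ_N,\cW_N)$. There are kernels $M_g$, depending measurably on the pilot $g$, with the following property. If $g$ is admissible for $f\in\cF_N$, there is a probability measure $Q_{f,g}$ such that
\[
\|M_gP_f-Q_{f,g}\|\le\eta_K+o(1),\qquad
\KL(Q_{f,g},Q_f)\le\begin{cases}\eta_K&\text{if $g$ is fine,}\\ C_K&\text{if $g$ is crude.}\end{cases}
\]
\end{prop}

\begin{proof}[Proof for $\cE_N$ and $\cW_N$]
Put $w=f/g-1$. We first show that
\begin{equation}\label{key}
\|\Pi_gw\Pi_g-D(w)\|_{\HS}\le\begin{cases}\eta_K&\text{if $g$ is fine,}\\ C_K&\text{if $g$ is crude.}\end{cases}
\end{equation}
Write $w=w_*+\sum_{k>-K}w_k$, where $w_k=(1-|t-k|)_+\,w$. The remainder $w_*$ is supported in $N\lambda\le2^{1-K}$, so $D(w_*)=0$.

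Let $g$ be fine. By (\ref{acc}), Lemma \ref{band} applies to $w_k$ with $\nu=2^k/N$, $A=C$ and $\varepsilon=C2^{-\alpha\max(k,K)/10}$. Since $1-1/(2\alpha)>0$, the resulting bounds sum to $\eta_K$.

For $w_*$, choose an orthonormal basis $(\sqrt g\,v_i)$ of $\sqrt g\,V$. Lemma \ref{eval}, applied to $\sum_i\overline{\hat v_i(\lambda)}\,v_i$, gives $\sum_i|\hat v_i(\lambda)|^2\le CN/g(1/N)$ for $|\lambda|\le1/N$. Therefore
\[
\|\Pi_gw_*\Pi_g\|_{\HS}\le\mathrm{tr}(\Pi_g|w_*|\Pi_g)\le\frac{CN}{g(1/N)}\int_0^{2^{1-K}/N}(f+g)\,d\lambda\le C2^{-K/L}.
\]
The last step uses (A.2), the bound $f(1/N)\le Cg(1/N)$, and the bound $g\le Cf(2^{-K}/N)$ on the interval of integration. This proves (\ref{key}) for a fine pilot.

For a crude pilot, the terms with $k>K$ are bounded as before. By (\ref{potter}) and (A.2), the same arguments bound $w_*$ and each of the $2K$ remaining terms by $C_K$. This completes the proof of (\ref{key}).

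We now define the kernels. Under $\cE_N$, the vector $\xi=\sqrt g\,T(g)^{-1}X$ lies in $\sqrt g\,V$ and has covariance $\Pi_g+\Pi_gw\Pi_g$. We recover $X$ as $\Pi\sqrt g\,\xi$.

Similarly, $\cW_N$ is equivalent to observing $Y\sim\cN(0,\Pi+D(w))$ in $V$. In one direction, put
\[
I_j=g(\lambda_j)\big\{(SY)_{2j-1}^2+(SY)_{2j}^2\big\}/2 .
\]
In the other direction, draw independent uniform angles for the $n$ pairs, and an additional standard normal coordinate if $N$ is odd.

Given $\xi$, form $\Pi\xi$ and add an independent $\cN(0,\Pi-\Pi\Pi_g\Pi)$ vector. The result has covariance $\Pi+\Pi\Pi_gw\Pi_g\Pi$, and we use it in place of $Y$. Given $Y$, form $\Pi_gY$ and add an independent $\cN(0,\Pi_g-\Pi_g\Pi\Pi_g)$ vector. The result has covariance $\Pi_g+\Pi_gD(w)\Pi_g$, and we use it in place of $\xi$. In both directions, the Hilbert--Schmidt distance between the covariance obtained and the covariance wanted is bounded by (\ref{key}). We take $Q_{f,g}=M_gP_f$.

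If $\Sigma,\Sigma'\ge cI$ and $\|\Sigma-\Sigma'\|_{\HS}\le r$, the inequality $\mu-1-\log\mu\le(\mu-1)^2/\mu$ gives
\[
\KL\big(\cN(0,\Sigma'),\cN(0,\Sigma)\big)\le(1+r/c)\,r^2/(2c^2).
\]
It remains to bound the four covariances from below on their spaces. For a fine pilot, (\ref{acc}) and (\ref{key}) show that all are at least $1/4$.

For a crude pilot, $f\ge c_Kg$ on $N\lambda\ge2^{-K}$. This bounds below the two covariances containing $D(w)$. Since $g$ is constant on $[0,1/N]$, Lemma \ref{eval} shows that $|\lambda|\le2^{-K}/N$ carries at most a fraction $C2^{-K}\le1/2$ of $\int|\hat v|^2g$, for every $v\in V$. Hence $\Pi_g+\Pi_gw\Pi_g\ge c_K\Pi_g$, with $c_K\le1$. It follows that $\Pi+\Pi\Pi_gw\Pi_g\Pi\ge c_K\Pi$.
\end{proof}

\begin{proof}[Proof for $\cW_N$ and $\cZ_N$]
Put $h=\log f-\log g$, $h_j=h(\lambda_j)$ and $j_0=2^{\lfloor K/20\rfloor}$. Divide $I_j$ by $g(\lambda_j)$, and subtract the drift $\log g$ from $Z$. The two experiments then consist of exponential variables with means $e^{h_j}$, and of white noise with drift $h$.

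Let $f^\circ$ equal $g$ on $(0,\lambda_{j_0-1}]$ and $f$ elsewhere, and take $Q_{f,g}=Q_{f^\circ}$. The kernels ignore the data on this initial interval and simulate their output there with $h=0$. For a fine pilot, (\ref{acc}) and (\ref{potter}) give
\[
\sum_{j<j_0}h_j^2+N\int_0^{\lambda_{j_0}}h^2\,d\lambda\le C\big(j_02^{-\alpha K/5}+2^{-K}\big)=\eta_K .
\]
For a crude pilot the left side is at most $C_K$. This gives the required bounds on $\KL(Q_{f^\circ},Q_f)$.

On each cell $(\lambda_{j-1},\lambda_j]$ with $j\ge j_0$, replace the drift $h$ by $h_j$. On $(\lambda_n,\pi]$, replace it by $0$. By (A.1) and (\ref{acc}), the squared total variation error is at most $C\sum_{j\ge j_0}j^{-2\alpha}+o(1)$. With this drift, the cell averages of $dZ$ are sufficient. They are independent $\cN(h_j,1)$ variables.

It remains to pass between these normal variables and the exponential ones. Cut the indices in $[2^k,2^{k+1})$, for $2^k\ge j_0$, into blocks of length $m=2^{\lfloor2\alpha k/(2\alpha+1)\rfloor}$. Within a block,
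\[
|h_i-h_j|\le C(|i-j|2^{-k})^\alpha\le Cm^{-1/2}(|i-j|/m)^\alpha .
\]
Apply Lemma \ref{block} independently to each block. Squared Hellinger distances are subadditive over products, so the total is at most
\[
C\sum_{2^k\ge j_0}2^{-k(2\alpha-1)/(2\alpha+1)}=\eta_K .
\]

The last block before the index $n$ may be incomplete. Split it into blocks whose lengths are distinct powers of two. Lemma \ref{block} applies to those of length at least $N^{1/40}$, at total cost $CN^{-1/40}$. At most $2N^{1/40}$ indices remain. For them we simulate the output with $h_j=0$, which by (\ref{acc}) costs at most $CN^{1/40-\alpha/5}=o(1)$. Finally, we undo the normalization by $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: a pilot almost independent of the data.} Suppose we have estimators $\hat y_i$ of the values $y_i$ of $\log f$ at the nodes. Draw independent variables $U_i$, with $U_i$ uniform on $[-1/m_k,1/m_k]$ when node $i$ lies in band $k$. Let $\hat g$ and $g^\circ$ be the pilots whose logarithms take the values $\hat y_i+U_i$ and $y_i+U_i$ at the nodes. Then $g^\circ$ is admissible for $f$ and independent of the data. Comparing translates of uniform laws, conditionally on the data, gives
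\begin{equation}\label{dither}
\big\|\mathrm{Law}(\text{data},\hat g)-\mathrm{Law}(\text{data},g^\circ)\big\|\le\sum_k\ \sum_{i\text{ in band }k}m_k\,\E\min(1,|\hat y_i-y_i|).
\end{equation}
In the bands $k\ge K$ we use the estimators of Lemma \ref{point}. These bands contribute at most $C\sum_{k\ge K}m_k^22^{-k/4}\le C2^{-K/20}$ to (\ref{dither}).

Let $M$ be the kernel that first draws $\hat g$ and then applies $M_{\hat g}$. Whenever (\ref{dither}) is at most $\eta_K+o(1)$, Proposition \ref{local} yields
\begin{equation}\label{mix}
\|MP_f-\E\,Q_{f,g^\circ}\|\le\eta_K+o(1).
\end{equation}

\emph{Step 2: estimability passes between the experiments.} Take one of the four pairs, and suppose that $\log f(x/N)$ is uniformly consistently estimable in its second member $(Q_f)$. Use crude pilots, for which (\ref{mix}) holds by Step 1. Let $A_f$ be the event that the estimator errs by more than a given $\varepsilon$. Then $\sup_fQ_f(A_f)\to0$, and the entropy inequality gives
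\[
Q_{f,g^\circ}(A_f)\le\frac{\KL(Q_{f,g^\circ},Q_f)+\log2}{\log(1/Q_f(A_f))}\le\frac{C_K+\log 2}{\log(1/Q_f(A_f))}=o(1).
\]
So the estimator, applied to the output of $M$, errs by more than $\varepsilon$ with probability at most $\eta_K+o(1)$. Letting $K$ grow slowly with $N$ gives a uniformly consistent estimator in the first member $(P_f)$. Consequently the estimators of Assumption \ref{B} exist in all three experiments.

\emph{Step 3: conclusion.} Now use fine pilots. For fixed $K$, the nodes in the bands $-K\le k<K$ correspond to finitely many fixed values of $x=N\lambda$. With the estimators of Step 2, they contribute $o(1)$ to (\ref{dither}). Hence (\ref{mix}) holds. Pinsker's inequality and Proposition \ref{local} now give
\[
\sup_{f\in\cF_N}\|MP_f-Q_f\|\le\eta_K+o(1)
\]
for each of the four pairs. Let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{rem}
The transformation of the sample is explicit. Given the pilot $g$, compute $T(\sqrt g)T(g)^{-1}X$ and add Gaussian noise with covariance $I-T(\sqrt g)T(g)^{-1}T(\sqrt g)$. Then form the ordinates $I_j$ from the sine transform as above. Any estimator, test or confidence set designed for $\cW_N$ can be applied to these ordinates. Its law differs from the ideal one by $o(1)$ in total variation, uniformly over $\cF_N$.
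\end{rem}

The theorem also gives the total variation distance between two stationary Gaussian laws. Let $\Phi$ be the standard normal distribution function.

\begin{cor}\label{tv}
Under Assumptions \ref{A} and \ref{B}, uniformly over $f,f'\in\cF_N$,
\[
\big\|\cN(0,T(f))-\cN(0,T(f'))\big\|=2\Phi\big(d_N(f,f')/2\big)-1+o(1).
\]
\end{cor}
\begin{proof}
In $\cZ_N$ the formula is exact. The distances in $\cE_N$ and $\cZ_N$ differ by at most $2\Delta(\cE_N,\cZ_N)$.
\end{proof}

\subsection{A necessary and sufficient condition}

Call $\cF_N$ log-convex if $\{\log f:f\in\cF_N\}$ is convex. The class (\ref{power}) is an example when $\gamma$ ranges over an interval. Define
\[
\omega_N(x)=\sup\big\{|\log f(x/N)-\log f'(x/N)|:\ f,f'\in\cF_N,\ d_N(f,f')\le1\big\}.
\]

\begin{thm}\label{iff}
Suppose Assumption \ref{A}, and let every $\cF_N$ be log-convex. The following are equivalent:
\begin{itemize}
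\item[(i)] $\Delta(\cE_N,\cZ_N)\to0$;
\item[(ii)] $\omega_N(x)\to0$ for every $x>0$;
\item[(iii)] Assumption \ref{B} holds.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{main} shows that (iii) implies (i).

\emph{(ii) implies (iii).} We use the duality behind affine estimation in Donoho (1994). Work in $L^2((0,\pi],N\,d\lambda/2\pi)$ and put $\omega=\omega_N(x)$. Let $\mathcal D$ be the convex symmetric set of differences $\log f-\log f'$. If $h\in\mathcal D$ and $\|h\|>1$, then $h/\|h\|\in\mathcal D$. Hence $h(x/N)-\omega\le\omega\|h\|$ on $\mathcal D$.

The convex set $\{(h,s):h\in\mathcal D,\ s\le h(x/N)-\omega\}$ is therefore disjoint from the open convex set $\{(h,s):s>\omega\|h\|\}$. The Hahn--Banach theorem gives $\psi$ and $b$ such that
\[
h(x/N)-\omega\le\langle\psi,h\rangle+b\ \text{ on }\mathcal D,\qquad \langle\psi,h\rangle+b\le\omega\|h\|\ \text{ for all }h .
\]
The second inequality gives $\|\psi\|\le\omega$ and $b\le0$. The first then shows that $\log f(x/N)-\langle\psi,\log f\rangle$ oscillates by at most $\omega$ over $\cF_N$. For a suitable constant $c$, the estimator $c+\frac N{2\pi}\int\psi\,dZ$ thus has bias and standard deviation at most $\omega$.

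\emph{(i) implies (ii).} Suppose that (ii) fails at $x_0$. Along a subsequence there are $f_N,f_N'\in\cF_N$ with $d_N(f_N,f'_N)\le1$ whose logarithms at $x_0/N$ stay apart. By (A.1) and the bound on $d_N$, the ratio $f_N'(1/N)/f_N(1/N)$ is bounded away from zero and infinity. By the Arzel\`a--Ascoli theorem, along a further subsequence,
\[
\frac{f_N(x/N)}{f_N(1/N)}\to p(x),\qquad \frac{f_N'(x/N)}{f_N(1/N)}\to p'(x)
\]
locally uniformly on $(0,\infty)$. The function $\log(p'/p)$ is square integrable by Fatou's lemma, and it is nonzero at $x_0$. Hence it is not constant.

Fix a real nonzero $\phi\in C_c^\infty(0,1)$ with Fourier transform $\hat\phi$, and let $v=(\phi(t/N))_{t=1}^N$. By (\ref{potter}), (A.2), (\ref{decay}) below and dominated convergence,
\[
\frac{v^{\mathrm T}T(f_N)v}{Nf_N(1/N)}\to a(p):=\frac1\p\int_0^\infty|\hat\phi|^2p\,dx .
\]
With the same denominator, $f_N'$ gives the limit $a(p')$, and $\sqrt{f_Nf_N'}\in\cF_N$ gives $a(\sqrt{pp'})$. Since $\hat\phi\ne0$ almost everywhere, the Cauchy--Schwarz inequality $a(\sqrt{pp'})^2\le a(p)a(p')$ is strict. The three limits are therefore not all equal.

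It follows that, for $\tilde f_N$ equal to one of $f_N'$ and $\sqrt{f_Nf_N'}$, the matrix $T(f_N)^{-1}T(\tilde f_N)$ has an eigenvalue $\mu_N$ bounded away from $1$. Passing to a subsequence, we may assume that $\mu_N\to\mu\in[0,\infty]\setminus\{1\}$ and $d_N(f_N,\tilde f_N)\to d\le1$.

By (i), the total variation distance between the two laws in $\cE_N$ stays away from $1$. This excludes $\mu=0$ and $\mu=\infty$. Again by (i), their log-likelihood ratio converges in law under $f_N$ to $\cN(-d^2/2,d^2)$. But it is the sum of
\[
\tfrac12\{(1-\mu_N^{-1})\zeta^2-\log\mu_N\},\qquad\zeta\sim\cN(0,1),
\]
and an independent remainder, which must be tight. Thus a normal law would have a nondegenerate affine image of $\chi^2_1$ as a convolution factor. This contradicts Cram\'er's theorem that every convolution factor of a normal law is normal.
\end{proof}

For example, equivalence fails for $\log f(\lambda)=s\,\phi(N\lambda)$, $0\le s\le1$, whenever $\phi\in C_c^\infty(0,\infty)$ is nonzero. We do not claim that Assumption \ref{B} is necessary without log-convexity.

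\subsection{The smoothness threshold}

The following example is in the spirit of Brown and Zhang (1998).

\begin{prop}
If $\alpha=1/2$ is allowed in (A.1), then neither $\Delta(\cE_N,\cW_N)$ nor $\Delta(\cE_N,\cZ_N)$ need tend to zero under Assumptions \ref{A} and \ref{B}.
\end{prop}
\begin{proof}
Take $\cF_N=\{1,f'\}$ with $f'=1+N^{-1/2}\cos(N\lambda)$. Both assumptions hold with $\alpha=1/2$. Since $T(f')=T(1)$, the two laws in $\cE_N$ coincide. On the other hand, $d_N(1,f')^2\to1/4$, and $f'(\lambda_j)=1+N^{-1/2}$ for all $j$. So the two laws stay apart in total variation in both $\cZ_N$ and $\cW_N$.
\end{proof}

Golubev, Nussbaum and Zhou (2010) use Sobolev and Besov conditions where we use a H\"older condition. For short memory, their classes are therefore not all contained in ours.

\appendix
\section{Preliminary Lemmas}\label{Lemmas}

We use the following consequence of Poisson summation. For $\phi\in C_c^\infty(\R)$, $b\ge1$ and every $p$,
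\begin{equation}\label{decay}
\Big|\sum_{t\in\mathbb Z}\phi(t/b)e^{ity}\Big|\le C_{\phi,p}\,b\,(1+b|y|)^{-p},\qquad|y|\le\pi .
\end{equation}

\begin{lem}\label{point}
Suppose Assumption \ref{A}. Let $N$ and $x$ exceed a sufficiently large constant, with $\lambda=x/N\le\pi$. In each of the three experiments there is an estimator $\hat y$ such that
\[
\sup_{f\in\cF_N}\E\min(1,|\hat y-\log f(\lambda)|)\le Cx^{-1/4}.
\]
\end{lem}
\begin{proof}
In $\cZ_N$, average $dZ$ over $[\lambda-\lambda x^{-1/2},\lambda]$. The bias is at most $Cx^{-\alpha/2}$ and the variance is $2\pi x^{-1/2}$.

In the other two experiments it suffices to find $\hat f$ with $\E(\hat f/f(\lambda)-1)^2\le Cx^{-1/2}$ and to put $\hat y=\log\hat f$. Let $r=\lfloor\sqrt x\rfloor$. In $\cW_N$, average the $r$ ordinates whose frequencies are closest to $\lambda$.

In $\cE_N$, put $b=\lfloor N/r\rfloor$, so that $b\lambda\asymp\sqrt x$. Fix a real nonzero $\phi\in C_c^\infty(0,1)$. Of the sequences $\phi(t/b)\cos\lambda t$ and $\phi(t/b)\sin\lambda t$, take the one with the larger norm, and normalize it to a unit vector $a$. By (\ref{decay}), $|\hat a(y)|^2\le C_pb(1+b|y-\lambda|)^{-p}$ on $[0,\pi]$. We claim that
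\[
\int_0^\pi|\hat a(y)|^2\,|f(y)/f(\lambda)-1|\,dy\le Cx^{-\alpha/2}.
\]
Indeed, the range $\lambda/2\le y\le2\lambda$ contributes at most $C(b\lambda)^{-\alpha}$ by (A.1). By (\ref{potter}) and (A.2), the rest contributes at most $C_px^{\beta}(b\lambda)^{1-p}$, which is smaller when $p$ is large.

Put $Y_i=\sum_ta_{t-ib}X_t$ for $0\le i<r$. The shifted copies of $a$ have disjoint supports in $[1,N]$. The claim therefore gives
\[
|\E Y_iY_j-f(\lambda)\mathbf 1_{i=j}|\le Cf(\lambda)x^{-\alpha/2}.
\]
As the $Y_i$ are jointly Gaussian, $\hat f=r^{-1}\sum_iY_i^2$ has relative mean squared error at most $C(r^{-1}+x^{-\alpha})\le Cx^{-1/2}$.
\end{proof}

\begin{lem}\label{rv}
Assumption \ref{A} and (\ref{RV}) imply Assumption \ref{B}.
\end{lem}
\begin{proof}
Fix $x$. Estimate $\log f$ at $R/N$ and $2R/N$ by Lemma \ref{point}, and extrapolate linearly in the log frequency to $x/N$. By (\ref{RV}), the error is $O_P(R^{-1/4}\log R)+o(1)$, uniformly in $f$. Let $R$ grow slowly with $N$.
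\end{proof}

\begin{lem}\label{eval}
Let $g$ satisfy (\ref{potter}). For every complex sequence $v$ supported in $[1,N]$,
\[
\sup_{|\lambda|\le1/N}|\hat v(\lambda)|^2\le\frac{CN}{g(1/N)}\int_{-\pi}^\pi|\hat v|^2g\,dy .
\]
\end{lem}
\begin{proof}
Write $\langle y\rangle=1+N|y|$, where $|y|$ is the distance to $0$ on the circle, and put $M=\sup_y|\hat v(y)|\langle y\rangle^{-\beta}$. Take $\phi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. Convolution with $(2\pi)^{-1}\sum_t\phi(t/N)e^{ity}$ reproduces $\hat v$. By (\ref{decay}) and $\langle y\rangle\le\langle z\rangle\langle y-z\rangle$, for every $z$,
\[
|\hat v(z)|\langle z\rangle^{-\beta}\le CN\int|\hat v(y)|\langle y\rangle^{-\beta}\langle y-z\rangle^{-1}dy .
\]
The range $|y|\le\epsilon/N$ contributes at most $C\epsilon M$. Fix $\epsilon$ so that this is at most $M/2$. The Cauchy--Schwarz inequality on the remaining range gives
\[
M^2\le CN\int_{|y|>\epsilon/N}|\hat v(y)|^2\langle y\rangle^{-2\beta}dy .
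\]
On this range, $\langle y\rangle^{-2\beta}\le Cg(y)/g(1/N)$ by (\ref{potter}).
\end{proof}

For $0<\nu<2\pi$, let $\mathcal H(\nu,A)$ be the set of real functions $u$ on $[0,\pi]$ that vanish outside $[\nu/2,2\nu]$ and satisfy
\[
|u|\le A,\qquad|u(\lambda)-u(\mu)|\le A(|\lambda-\mu|/\nu)^\alpha .
\]
A \emph{rational symbol of degree $d$} is a ratio $p/q$ of real polynomials in $\cos\lambda$ of degree at most $d$, where $q$ has no zero for $\lambda\in[0,\pi]$.

\begin{lem}\label{rat}
For $u\in\mathcal H(\nu,A)$ and every integer $r\ge1$, there is a rational symbol $\rho$ of degree $r+2\beta$ such that
\[
|u(\lambda)-\rho(\lambda)|\le CAr^{-\alpha}\min(\lambda/\nu,\nu/\lambda)^{2\beta},\qquad0<\lambda\le\pi .
\]
\end{lem}
\begin{proof}
Put $s=\sin^2(\lambda/2)$ and $\kappa=\{\nu^2s/(\nu^2+s)^2\}^\beta$. Then $\kappa$ is a rational symbol of degree $2\beta$, and $\kappa\asymp\min(\lambda/\nu,\nu/\lambda)^{2\beta}$.

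Define $\vartheta\in[0,\pi]$ by $\tan(\vartheta/2)=\nu^{-1}\tan(\lambda/2)$. Then
\[
\cos\vartheta=\frac{\nu^2(1-s)-s}{\nu^2(1-s)+s},\qquad\frac{d\vartheta}{d\lambda}=\frac{\nu}{\nu^2(1-s)+s}.
\]
Thus $\cos\vartheta$ is a rational symbol of degree one, and $d\vartheta/d\lambda\ge1/(2\nu)$ on the support of $u$. Consequently $u/\kappa$, extended as an even periodic function of $\vartheta$, is $\alpha$-H\"older with constant $CA$.

By Jackson's theorem (DeVore and Lorentz 1993, Chapter 7), such a function is uniformly within $CAr^{-\alpha}$ of a polynomial in $\cos\vartheta$ of degree $r$. Multiply this polynomial by $\kappa$.
\end{proof}

\begin{lem}\label{band}
Let $g>0$ be continuous and even on $[-\pi,\pi]$ and satisfy (A.1) and (\ref{potter}). If $u\in\mathcal H(\nu,A)$ and $|u|\le\varepsilon\le A$, then
\[
\|\Pi_gu\Pi_g-D(u)\|_{\HS}\le CA^{1/(2\alpha)}\varepsilon^{1-1/(2\alpha)} .
\]
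\end{lem}
\begin{proof}
Let $J=\Pi(\cos\lambda)\Pi$, a tridiagonal matrix on $V$. It is diagonalized by $S$, with eigenvalues $\cos\frac{\pi j}{N+1}$. Put $u[J]=S\,\mathrm{diag}(u(\frac{\pi j}{N+1}))\,S$. We have
\begin{align*}
\Pi_gu\Pi_g-u[J]={}&-(1-\Pi_g)u\Pi_g+(1-\Pi)u\Pi_g-\Pi u(1-\Pi_g)\\
&+\Pi u(1-\Pi)+(\Pi u\Pi-u[J]).
\end{align*}
We show that the $i$th singular value of each of the five terms is at most $C\min(\varepsilon,Ai^{-\alpha})$. The bound $2\varepsilon$ is clear from the operator norms.

Let $\rho=p/q$ be a rational symbol of degree $d$, and let $V'$ be the space of sequences supported in $[1+d,N-d]$. Both $pV'$ and $qV'$ lie in $V$. The space $qV'$ has codimension at most $2d$ in $V$.

Up to sign and adjoints, each of the first four terms has the form $(1-\Pi_{g_1})u\Pi_{g_2}$ with $g_1,g_2\in\{1,g\}$. Put $G=\sqrt{g_1/g_2}$. The operator $G\rho$ maps $\sqrt{g_2}\,qV'$ into $\sqrt{g_1}\,V$. Hence $(1-\Pi_{g_1})G\rho\,\Pi_{g_2}$ has rank at most $2d$.

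By (A.1), the function $uG(\nu/2)/G$ belongs to $\mathcal H(\nu,CA)$. Lemma \ref{rat} and (\ref{potter}) give a symbol $\rho$ of degree $d=r+2\beta$ with $\|u-G\rho\|_\infty\le CAr^{-\alpha}$. Therefore the singular value of $(1-\Pi_{g_1})u\Pi_{g_2}$ with index $2d+1$ is at most $CAr^{-\alpha}$. Since $r\ge1$ is arbitrary, this gives the claimed bound.

For the fifth term, note that $q[J]v=qv$ and $p[J]v=pv$ for $v\in V'$. Thus $\Pi\rho\Pi-\rho[J]$ vanishes on $qV'$ and has rank at most $2d$. The same argument applies with $G=1$.

Since $2\alpha>1$,
\[
\sum_{i\ge1}\min(\varepsilon,Ai^{-\alpha})^2\le CA^{1/\alpha}\varepsilon^{2-1/\alpha}.
\]
This proves the assertion with $u[J]$ in place of $D(u)$.

Finally, $|\frac{\pi j}{N+1}-\lambda_{\lceil j/2\rceil}|\le2\pi/N$ for $j\le 2n$. In the sine basis, $u[J]-D(u)$ is diagonal. It has at most $CN\nu$ nonzero entries of size at most $C\min(\varepsilon,A(N\nu)^{-\alpha})$, and one further entry of size at most $\varepsilon$ when $N$ is odd. Their squares again sum to at most $CA^{1/\alpha}\varepsilon^{2-1/\alpha}$.
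\end{proof}

\begin{lem}\label{block}
Let $m$ be a power of two, and let $h\in\R^m$ satisfy $|h_i-h_j|\le Am^{-1/2}(|i-j|/m)^\alpha$. Let $P_h$ be the law of independent exponential variables with means $e^{h_j}$, and let $Q_h=\cN(h,I_m)$. There are kernels $M,M'$, not depending on $h$, such that the squared Hellinger distances between $MP_h$ and $Q_h$, and between $M'Q_h$ and $P_h$, are at most $C/m$. Here $C$ depends only on $A$ and $\alpha$.
\end{lem}
\begin{proof}
We may assume that $m$ is large. Let $\bar h$ be the average of the $h_j$, and put $u=h-\bar h$. Then $\|u\|_\infty\le Am^{-1/2}$ and $\|u\|_2\le A$.

Let $J$ range over the dyadic subintervals of $\{1,\dots,m\}$ with $|J|\ge2$, and let $J',J''$ be the halves of $J$. The Haar expansion $u=\sum_Jc_J(\mathbf 1_{J'}-\mathbf 1_{J''})$ satisfies $|c_J|\le Am^{-1/2}(|J|/m)^\alpha$. Hence $\sum_Jc_J^2\le C/m$. In Haar coordinates, $Q_h$ is the law of independent variables $y\sim\cN(\bar h,1/m)$ and $\zeta_J\sim\cN(c_J|J|^{1/2},1)$.

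\emph{The coupling.} Under a measure $\mathbb P$, take independent variables $\Gamma\sim\mathrm{Gamma}(m)$, $\zeta_J\sim\cN(0,1)$ and $\chi_J\sim\chi^2_{|J|}$. Put $b_J=\zeta_J(\zeta_J^2+\chi_J)^{-1/2}$. This is a coordinate of a uniform point on the unit sphere of $\R^{|J|+1}$, so $(1+b_J)/2$ has the $\mathrm{Beta}(|J|/2,|J|/2)$ law. Starting from $\Gamma_{\{1,\dots,m\}}=\Gamma$, define
\[
\Gamma_{J'}=\Gamma_J(1+b_J)/2,\qquad\Gamma_{J''}=\Gamma_J(1-b_J)/2 .
\]
The variables $E_j=\Gamma_{\{j\}}$ are then independent and standard exponential.

Given $(E_j)$, the kernel $M$ computes $\Gamma$ and the $b_J$. It draws each $\zeta_J$ from its conditional law given $b_J$ under $\mathbb P$, and returns $(\log(\Gamma/m),\zeta)$. Given $(y,\zeta)$, the kernel $M'$ sets $\Gamma=me^y$, draws the $\chi_J$, and returns $(E_j)$. Adding a constant to $h$ only rescales $\Gamma$ and shifts $y$, so we may assume $\bar h=0$.

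Let $Q_u'$ be $Q_u$ with the law of $y$ replaced by that of $\log(\Gamma/m)$. The latter has density $m^me^{m(y-e^y)}/(m-1)!$. Stirling's formula gives $\KL(Q_u,Q_u')=O(1/m)$, so it suffices to treat $Q_u'$.

With $a_j=1-e^{-u_j}$, put
\[
\log\Lambda=\sum_ja_jE_j,\qquad\log\Lambda'=\sum_Jc_J|J|^{1/2}\zeta_J-\tfrac12\|u\|_2^2 .
\]
Under $\Lambda\,d\mathbb P$, the vector $(E_j)$ has law $P_u$, and $(\log(\Gamma/m),\zeta)$ has law $MP_u$. Under $\Lambda'd\mathbb P$, they have laws $M'Q_u'$ and $Q_u'$. Both squared Hellinger distances are therefore at most $\E(\sqrt\Lambda-\sqrt{\Lambda'})^2$.

\emph{The error.} Since $\sum_ju_jE_j=\sum_Jc_J\Gamma_Jb_J$,
\begin{align*}
\log\Lambda-\log\Lambda'={}&\sum_Jc_J(\Gamma_Jb_J-|J|^{1/2}\zeta_J)+\sum_j(a_j-u_j)(E_j-1)\\
&+\sum_j(a_j-u_j+u_j^2/2).
\end{align*}
The last two sums have $L^4$ norm at most $C\|u\|_\infty\le Cm^{-1/2}$. In the first sum,
\[
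\Gamma_Jb_J-|J|^{1/2}\zeta_J=(\Gamma_J-|J|)\,b_J+|J|^{1/2}b_J\big\{|J|^{1/2}-(\zeta_J^2+\chi_J)^{1/2}\big\}.
\]
This is bounded in $L^4$, because $|J|^{-1/2}(\Gamma_J-|J|)$, $|J|^{1/2}b_J$ and the term in braces are bounded in $L^8$. When the intervals are ordered by decreasing length, these variables are martingale differences, by the symmetry of $\zeta_J$. Burkholder's inequality now gives $\|\log\Lambda-\log\Lambda'\|_4\le Cm^{-1/2}$.

Direct integration shows that $\E\Lambda^2$ and $\E\Lambda'^2$ are at most $\exp(C\|u\|_2^2)$. Hence
\[
\E(\sqrt\Lambda-\sqrt{\Lambda'})^2\le\|\log\Lambda-\log\Lambda'\|_4^2\,\|\Lambda+\Lambda'\|_2\le C/m.\qedhere
\]
\end{proof}

\section{LAN Property under High Frequency Observations}\label{LAN}

Theorem \ref{main} gives an exact criterion for LAN that needs no differentiability in the parameter.

\begin{cor}
Let $f_{N,u}$, $u\in\R^p$, be local alternatives. Suppose that for each $u$ they satisfy Assumption \ref{A} for large $N$, and that $f_{N,u}(x/N)/f_{N,0}(x/N)\to1$ for every $x>0$. Put $P_{N,u}=\cN(0,T(f_{N,u}))$, and let $\mathcal I$ be positive definite. The LAN expansion
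\[
\log\frac{dP_{N,u}}{dP_{N,0}}=u^{\mathrm T}\zeta_N-\tfrac12u^{\mathrm T}\mathcal Iu+o_{P_{N,0}}(1),\qquad\zeta_N\to\cN(0,\mathcal I)\ \text{in law},
\]
holds for all $u$ if and only if, for all $u,v$,
\[
\frac N{2\pi}\int_0^\pi(\log f_{N,u}-\log f_{N,v})^2\,d\lambda\to(u-v)^{\mathrm T}\mathcal I(u-v).
\]
\end{cor}
\begin{proof}
For any finite set of values of $u$, Assumption \ref{B} holds with the constant estimator $\log f_{N,0}(x/N)$. So Theorem \ref{main} applies to every finite subfamily.

Suppose that the distances converge as stated. In $\cZ_N$, the finite dimensional laws of the log-likelihood ratios converge to those of $u^{\mathrm T}\zeta-\frac12u^{\mathrm T}\mathcal Iu$, with $\zeta\sim\cN(0,\mathcal I)$. By equivalence, the same holds in $\cE_N$. Define the $i$th coordinate of $\zeta_N$ as $\log(dP_{N,e_i}/dP_{N,0})+\mathcal I_{ii}/2$. Joint convergence at $u,e_1,\dots,e_p$ then gives the expansion.

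Conversely, LAN implies
\[
\|P_{N,u}-P_{N,v}\|\to2\Phi\big(\tfrac12\{(u-v)^{\mathrm T}\mathcal I(u-v)\}^{1/2}\big)-1 .
\]
Corollary \ref{tv} then gives the convergence of the distances.
\end{proof}

For the fractional Gaussian noise of Section \ref{ex1}, take
\[
f_{N,u}=\sigma^2\delta^{2H}e^{2u_2/\sqrt N}f_{H+u_1/\sqrt N}.
\]
The criterion holds with $u^{\mathrm T}\mathcal Iu=\frac1{2\pi}\int_0^\pi(u_1\partial_H\log f_H+2u_2)^2\,d\lambda$. This is the information found by Brouste and Fukasawa (2018) and attained by Fukasawa and Takabatake (2019). Their non-diagonal rate matrix linearizes the change of variables from $(H,\log\sigma+H\log\delta)$ back to $(H,\sigma)$.

\end{document}
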